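\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{Stop}}

\title{Nonlocal Trace Spaces and Extension Results\\ for Arbitrary Open Sets and Radial Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The traces of $W^{1,p}$ functions on the boundary of a Lipschitz domain are described by a double integral of $p$-th powers of differences. Du, Tian, Wright and Yu found such a description for nonlocal spaces with a truncated power kernel, assuming that the domain is Lipschitz, the horizon is small and the singularity is not critical. We prove that a description of this form exists for every open set in $\R^d$, every radial kernel (nonincreasing if $d=1$) and every $1<p<\infty$. The extension operator is linear and positive, and the constants depend only on $d$ and $p$. For every $p\ne2$ the theorem fails if radial kernels are replaced by even kernels, already on a cube. For truncated power kernels on Lipschitz domains, we also give a closed formula for the trace norm that is uniform in the singularity and includes the critical exponent.
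\end{abstract}

\noindent\textit{Keywords:} Trace Theorem; Inverse Trace Theorem; Nonlocal Function Space; Rough Domain; Hardy Inequality.\quad \textit{MSC:} 46E35, 47G20, 35A23.

\tableofcontents

\section{Introduction}

By Gagliardo's theorem \cite{Ga}, the trace space of $W^{1,p}(\Om)$ on a bounded Lipschitz domain is $W^{1-1/p,p}(\partial\Om)$. Here and below, $1<p<\infty$. Du, Tian, Wright and Yu \cite{DTWY} proved a nonlocal version for the kernels
\[
\gamma_\delta^\beta(h)=\frac{d+p-\beta}{|\mathbb S^{d-1}|}\,\frac{1_{\{|h|<\delta\}}}{\delta^{d+p-\beta}|h|^\beta},\qquad 0\le\beta<d+p .
\]
Put $\Om_\delta=\{x\notin\Om:\dist(x,\Om)<\delta\}$ and $\hat\Om=\Om\cup\Om_\delta$. Their norms are
\begin{gather*}
\|u\|^p_{\cS_\delta^\beta(D)}=\|u\|^p_{L^p(D)}+|u|^p_{\cS_\delta^\beta(D)},\qquad
|u|^p_{\cS_\delta^\beta(D)}=\iint_{D\times D}\gamma_\delta^\beta(x-y)|u(x)-u(y)|^p\,dy\,dx,\\
\|g\|^p_{\cT_\delta^\beta(\Om_\delta)}=\frac1\delta\|g\|^p_{L^p(\Om_\delta)}+\delta^{\beta-2}\iint_{\Om_\delta\times\Om_\delta}\frac{|g(x)-g(y)|^p}{(|x-y|\vee\delta)^{d+p-2}(|x-y|\wedge\delta)^\beta}\,dy\,dx .
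\end{gather*}
Let $\Om$ be a bounded simply connected Lipschitz domain and let $\delta<\epsilon(\Om)$. Theorem 1.3 of \cite{DTWY} says that the restriction $\cS_\delta^\beta(\hat\Om)\to\cT_\delta^\beta(\Om_\delta)$ has norm at most $C(d+p-\beta)^{-1/p}$. For $\beta\ne d$, it also gives an extension operator with
\begin{equation}\label{eq:old}
\|Eg\|_{\cS_\delta^\beta(\hat\Om)}\le C|d-\beta|^{-1/p}\big(\|g\|_{\cT_\delta^\beta(\Om_\delta)}+(d+p-\beta)^{-1/p}\|g\|_{L^p(\Om_\delta)}\big).
\end{equation}
The constant $C$ depends on $\Om$ and $p$. Our aim is to remove the restrictions on the domain and on the profile of the kernel at the same time.

We call a measurable kernel $\gamma:\R^d\to[0,\infty)$ \emph{admissible} if it is radial and $\int(1\wedge|h|^p)\gamma(h)\,dh<\infty$. When $d=1$ we also require it to be nonincreasing on $(0,\infty)$. For an open set $\Om$, write $F=\R^d\setminus\Om$ and
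\begin{equation}\label{eq:E}
\cE(u)=\int_\Om|u|^p\,dx+\int_\Om\int_{\R^d}\gamma(x-y)|u(x)-u(y)|^p\,dy\,dx .
\end{equation}
We seek a trace (semi)norm of Gagliardo's form,
\begin{equation}\label{eq:T}
\|g\|_{\cT}^p=\int_F|g(z)|^p\,w(z)\,dz+\iint_{F\times F}|g(z)-g(z')|^p\,K(z,z')\,dz'dz,\qquad w,K\ge0 .
\end{equation}
Each space in this paper consists of all measurable functions of finite norm.

\begin{thm}[General trace and inverse trace theorems]\label{thm:main}
There is a constant $C=C(d,p)$ with the following property. For every open set $\Om\subset\R^d$ and every admissible $\gamma$ there are measurable $w$ and $K$ such that:
\begin{itemize}
\item[(a)] $\|u|_F\|_\cT^p\le C\,\cE(u)$ for every measurable $u$;
\item[(b)] there is a linear, positivity preserving operator $E$ on $\cT$ with $Eg=g$ on $F$ and $\cE(Eg)\le C\|g\|_\cT^p$.
\end{itemize}
If $\gamma(h)=0$ for $|h|\ge\delta$, then $\|g\|_\cT$ and $(Eg)|_\Om$ depend only on $g|_{\Om_\delta}$.
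\end{thm}

The set $\Om$ may be unbounded or disconnected, and no thickness is required of it or of its complement. The kernel may have finite or infinite range, and it need not satisfy any scaling condition. The functions $w$ and $K$ are defined by \eqref{eq:K}.

For $\gamma=\gamma_\delta^\beta$, the quantities $\|u\|^p_{\cS_\delta^\beta(\hat\Om)}$ and $\cE(u)+\|u\|^p_{\cS_\delta^\beta(\Om_\delta)}$ differ by a factor of at most $2$. This gives the following.

\begin{cor}[Finite horizon]\label{cor}
For every open $\Om$, every $\delta>0$ and every $\beta\in[0,d+p)$, the trace space of $\cS_\delta^\beta(\hat\Om)$ on $\Om_\delta$ is $\cT\cap\cS_\delta^\beta(\Om_\delta)$. The trace operator and a linear extension operator have norms at most $C(d,p)$.
\end{cor}

On rough sets a new norm is necessary. For the von Koch snowflake, for instance, $\|1\|_{\cS_\delta^\beta(\hat\Om)}$ stays bounded as $\delta\to0$, while $\|1\|^p_{\cT_\delta^\beta(\Om_\delta)}=|\Om_\delta|/\delta\to\infty$. On Lipschitz domains it is enough to renormalize the short-range part of $\cT_\delta^\beta$.

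\begin{thm}[Lipschitz domains]\label{thm:lip}
Let $\Om$ be a bounded simply connected Lipschitz domain, $\delta<\epsilon(\Om)$ and $\beta\in[0,d+p)$. The trace norm in Corollary \ref{cor} is equivalent to
\[
\|g\|_*=\|g\|_{\cT_\delta^0(\Om_\delta)}+|g|_{\cS_\delta^\beta(\Om_\delta)},
\]
with constants independent of $\delta$ and $\beta$.
\end{thm}

The definitions give $c(d+p-\beta)^{1/p}\|g\|_{\cT_\delta^\beta}\le\|g\|_*\le C\|g\|_{\cT_\delta^\beta}$. Hence \eqref{eq:old} improves to $\|Eg\|_{\cS_\delta^\beta}\le C\|g\|_{\cT_\delta^\beta}$ for all $\beta$, including $\beta=d$.

Finally, the symmetry assumption in Theorem \ref{thm:main} cannot be dropped.

\begin{thm}[Nonradial kernels]\label{thm:neg}
Let $p\ne2$, $d\ge1$ and $\Om=(0,1)^d$. For every $C>0$ there is an even kernel $0\le\gamma\in C_c^\infty(\R^d)$ for which no norm of the form \eqref{eq:T} satisfies
\begin{equation}\label{eq:equiv}
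C^{-1}\|g\|_\cT^p\le\inf\{\cE(u):u|_F=g\}\le C\|g\|_\cT^p\qquad\text{for all }g .
\end{equation}
\end{thm}

Section \ref{sec:not} reviews earlier work and develops a dyadic description of the pair $(\Om,\gamma)$. Sections \ref{sec:tr} and \ref{sec:inv} prove parts (a) and (b) of Theorem \ref{thm:main}. Theorems \ref{thm:lip} and \ref{thm:neg} are proved in Section \ref{sec:lip}, and Section \ref{sec:con} discusses what remains open. One lemma is proved in the appendix.

\section{Motivation and Notation}\label{sec:not}

\subsection{Earlier trace and extension results}

The trace space is the class of data for which a nonlocal Dirichlet problem has a solution of finite energy. Cracks, cusps and pores are natural in nonlocal models, so one wants to know this class without assumptions on the boundary.

For the fractional kernel, Dyda and Kassmann \cite{DK} described the trace space under thickness conditions on the domain. Estimates that are uniform as the order tends to one are due to Grube and Hensiek \cite{GH} for $p=2$ and $C^{1,1}$ domains, and to Grube and Kassmann \cite{GK} for general $p$ and Lipschitz domains. For $p=2$, Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR} proved an exact Douglas identity. They treat unimodal kernels with additional regularity and scaling properties, and sets whose complement satisfies a volume density condition. For general $p$ and general kernels, Foghem \cite{Fo} studies the trace space with its abstract quotient norm.

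Several of our tools have known sources.
\begin{itemize}
\item The recursion \eqref{eq:rec} is the series--parallel law for $p$-capacities on trees; see \cite{ARSW}.
\item Extension by successive convex combinations is related to the operators on weighted trees of Fefferman and Klartag \cite{FK} and Jiang and Luli \cite{JL}; see also \cite{Pl}.
\item Capacitary Hardy inequalities on arbitrary open sets were proved for local and fractional energies in \cite{Ha,CFX}. Lemma \ref{lem:hardy} is a dyadic relative for general kernels.
\item Lemma \ref{lem:lift} combines the supersolution approach to Hardy inequalities \cite{FS} with the decomposition of a flow into random paths \cite{LP}.
\item Subdivision of segments, used in Lemma \ref{lem:poin}, also appears in \cite[Lemma 2.3]{DTWY}.
\end{itemize}
The proof of Theorem \ref{thm:main} does not rely on the results of these papers.

The plan is to construct a measure $J$ on $\Om\times\Om$ and a smoothing operator $S$. The form $\iint|f(x)-f(y)|^pdJ$ will control the energy of $Sf$ inside $\Om$, and will itself be controlled by $\cE$. The marginals of $J$ will satisfy a Hardy inequality. That inequality lets us transport $J$ to $F\times F$, which produces $K$.

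\subsection{Scales of the kernel}

Until the end of Section \ref{sec:inv}, and in the appendix, constants in $\lesssim$ depend only on $d$ and $p$. We write $p'=p/(p-1)$, and $\cM$ is the uncentered Hardy--Littlewood maximal operator over cubes.

Let $\Lambda=\int\gamma$. If $\Lambda\le1$, Theorem \ref{thm:main} holds with $K=0$, $w(z)=\int_\Om\gamma(x-z)dx$ and extension by zero. We therefore assume $1<\Lambda\le\infty$. Let $\nu$ be the image of $\gamma(h)dh$ under $h\mapsto|h|$, and put
\[
\Phi(r)=\int(1\wedge t/r)^p\,\nu(dt),\qquad\lambda_k=2^{-pk}.
\]
The function $\Phi$ is continuous and decreases from $\Lambda$ to $0$, while $r^p\Phi(r)$ is nondecreasing.

The \emph{levels} are the integers $k$ with $\lambda_k<\Lambda$. Their infimum is $k_0\in[-\infty,0]$. For each level choose $\rho_k$ with $\Phi(\rho_k)=\lambda_k$, and set $\rho_{k_0-1}=0$ if $k_0$ is finite. Then
\[
\rho_{k+1}\ge2\rho_k,\qquad\nu_k:=\nu((\rho_{k-1},\rho_k])\le\lambda_{k-1}.
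\]
A level $k$ is \emph{long} if $\nu((\rho_k/4,\infty))\ge\lambda_k/2$, and \emph{short} otherwise. For a short level,
\begin{equation}\label{eq:short}
\int_{t\le\rho_k/4}(t/\rho_k)^p\,\nu(dt)>\lambda_k/2,\qquad\rho_{k-1}>\rho_k/4 .
\end{equation}
The second inequality holds because the first gives $\Phi(\rho_k/4)>4^p\lambda_k/2>\lambda_{k-1}$. In particular, a finite $k_0$ is long. Put $\hat\nu_k=\lambda_{k-1}$ for long levels and $\hat\nu_k=\nu_k$ for short levels.

For $u$ with $\cE(u)<\infty$ define
\begin{gather*}
D_tu(x)^p=\fint_{B(x,t)}1_\Om(x)1_\Om(y)|u(x)-u(y)|^p\,dy,\qquad\mathsf D(t)=\sup_{s\le t}\|D_su\|_p^p,\\
G^p=\int(D_tu)^p\,\nu(dt)+\sum_k\hat\nu_k\,(D_{\rho_k/4}u)^p .
\end{gather*}
The next lemma is the only place where we need more of $\gamma$ than evenness and the integrability condition.

\begin{lem}\label{lem:G}
We have $\|G\|_p^p\lesssim\int\mathsf D\,d\nu\lesssim\cE(u)$.
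\end{lem}

\begin{proof}
The function $\mathsf D$ is nondecreasing. For short $k$, \eqref{eq:short} gives $\nu_k\mathsf D(\rho_k/4)\le\int_{(\rho_{k-1},\rho_k]}\mathsf D\,d\nu$. The measure $\sum_{k\text{ long}}\lambda_k\delta_{\rho_k/4}$ gives every interval $I$ unbounded to the right a mass of at most $4\nu(I)$. These two facts prove the first inequality.

Let $d\ge2$ and $|h|\le t$. Write $h=h_1-h_2$ with $|h_1|=|h_2|=t$, and compare both $u(x)$ and $u(x+h)$ with $u(x+h_1)$. This gives
\[
\int_{\Om\cap(\Om-h)}|u(x+h)-u(x)|^pdx\le2^{p-1}\sum_{i=1,2}\int_\Om|u(x+h_i)-u(x)|^pdx .
\]
Averaging over rotations yields $\mathsf D(t)\le2^p\fint_{|h|=t}\int_\Om|u(x+h)-u(x)|^pdx$. Now integrate against $\nu$.

If $d=1$, write $\gamma=\int1_{(-s,s)}\,\varsigma(ds)$. Averaging over intermediate points in $B(x,s)\cap B(x+h,s)$ gives $s\mathsf D(s)\lesssim\int_\Om\int_{B(x,s)}|u(x)-u(z)|^pdz\,dx$. We conclude from $\int\mathsf D\,d\nu\le\int2s\mathsf D(s)\,\varsigma(ds)$.
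\end{proof}

\subsection{Dyadic cubes and capacities}

Let $r_k$ be the largest power of $2$ with $r_k\le\rho_k/(8\sqrt d)$. Then $r_{k+1}\ge2r_k$. Let $\cD_k$ be the family of half-open dyadic cubes of side $r_k$. Until the end of Section \ref{sec:inv}, the letters $Q,R$ denote cubes from these families. We use the following notation.
\begin{itemize}
\item $aQ$ is the concentric dilate of $Q$, and $L$ is the least odd integer with $L\ge40\sqrt d$.
\item $Q_i\in\cD_i$ is the ancestor of $Q$, and $Q_i(x)\in\cD_i$ is the cube containing $x$.
\item $\langle f\rangle_k(x)=\fint_{Q_k(x)}f$.
\item If a function $\theta_k$ is constant on each $Q\in\cD_k$, we write $\theta_Q$ for its value, and conversely. In particular, $\lambda_Q=\lambda_k$.
\end{itemize}

Put $\kappa(x)=1+\int_F\gamma(x-z)dz$ on $\Om$, where it is locally bounded, and $\kappa=\infty$ on $F$. Starting at a level $n\le0$, define
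\begin{equation}\label{eq:rec}
\theta_n^{p-1}=\langle1\wedge\kappa/\lambda_n\rangle_n,\qquad
\theta_{k+1}^{p-1}=2^p\Big\langle\Big(\frac{\theta_k}{1+\theta_k}\Big)^{p-1}\Big\rangle_{k+1}.
\end{equation}
If $k_0$ is finite, take $n=k_0$. Otherwise, let $n\to-\infty$ along a subsequence for which every $\theta_Q$ converges, and use the limits. The number $\theta_Q^{p-1}$ plays the role of the relative capacity of $F$ in $Q$.

Let $\pi_{j,k}=\prod_{j\le i<k}(1+\theta_i)^{-1}$. Induction in \eqref{eq:rec} gives
\begin{gather}
\lambda_k\theta_k^{p-1}=\big\langle\lambda_j(\theta_j\pi_{j,k})^{p-1}\big\rangle_k\qquad(j\le k),\label{eq:id}\\
(1+2^{-p'k})^{-1}\le\theta_k\le2^{p'},\qquad\langle1_F\rangle_k\le\theta_k^{p-1}.\label{eq:bd}
\end{gather}
The last inequality uses $2^p(\theta/(1+\theta))^{p-1}\ge1\wedge\theta^{p-1}$.

For each compact $X\subset\Om$ there is a level $j$ with
\begin{equation}\label{eq:kap}
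\kappa1_X\lesssim\lambda_j,\qquad\langle\kappa1_X\rangle_j\lesssim\lambda_j\theta_j^{p-1}.
\end{equation}
If $k_0$ is finite, take $j=k_0$, since $\kappa\le2\Lambda\lesssim\lambda_{k_0}$ on $\Om$. If $k_0=-\infty$, then before passing to the limit we have $\lambda_j\theta_j^{p-1}=\langle(\kappa\wedge\lambda_n)\pi_{n,j}^{p-1}\rangle_j$. Hence, uniformly in $n$,
\begin{equation}\label{eq:decay}
\theta_j=O(2^{p'j})\quad\text{as }j\to-\infty,\text{ locally uniformly in }\Om .
\end{equation}
So $\pi_{n,j}\ge1/2$ near $X$ for all $n\le j$ once $j$ is sufficiently negative, and \eqref{eq:kap} follows.

Define
\[
\tilde\theta_k=\max_{i\ge k}(3/4)^{i-k}\theta_i,\qquad\omega_k=(\theta_k/\tilde\theta_k)^{p-1}\le1 .
\]
The maximum is attained at a level $i$ with $\omega_i=1$. Consequently, for each finite interval $I$ of levels,
\begin{equation}\label{eq:record}
\sum_{i\in I}\theta_i\le\sum_{i\in I}\tilde\theta_i\le C+4\sum_{i\in I,\ \omega_i=1}\theta_i .
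\end{equation}
The levels $i$ for which $\pi_{j,i}$, or $\pi_{i,j}$, lies between two consecutive powers of $2$ form an interval on which $\sum\theta_i\lesssim1$. Applying \eqref{eq:record} to these intervals gives, for $\varepsilon>0$,
\begin{equation}\label{eq:sum}
\sum_{i\ge j}\tilde\theta_i\pi_{j,i}^\varepsilon+\sum_{i\le j}\tilde\theta_i\pi_{i,j}^\varepsilon\le C(p,\varepsilon).
\end{equation}

Let $A=A(d,p)\ge8p$ be a large constant, fixed in the next two lemmas, and let $\eta=A^{-2}$. A cube is \emph{thin} if $\theta_Q\le1/A$, \emph{good} if $\theta_Q\le\eta$, and \emph{bad} if it is not good. By \eqref{eq:bd}, all cubes of level $k\ge0$ are bad.

For a thin $Q\in\cD_k$, let $\St(Q)$ consist of the maximal cubes $R\subset Q$ such that
\[
\theta_R>A(2/3)^{k-j}\theta_Q,\qquad\text{where }R\in\cD_j .
\]
For a good $Q\in\cD_k$ put
\[
Y_Q=(\tfrac12Q\cap\Om)\setminus\bigcup_{R\in\St(Q)}5LR,\qquad
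\omega_Q^*=\max\{\omega_R:R\in\cD_k\cup\cD_{k+1},\ Q\subset5LR\}.
\]
Every subcube of $Q$ that meets $Y_Q$ is thin.

\begin{lem}\label{lem:stop}
Let $Q\in\cD_k$ be thin and let $F_Q=(F\cap Q)\setminus\bigcup\St(Q)$. With $C$ independent of $A$,
\begin{equation}\label{eq:stop}
\sum_j\sum_{R\in\St(Q)\cap\cD_j}2^{k-j}|R|\le CA^{1-p}|Q|,\qquad
|F_Q|\le CA^{1-p}2^{-p(k-k_0)}|Q| .
\end{equation}
If $A$ is large, then $|Y_Q|\ge2^{-d-1}|Q|$ for all good $Q$, and
\begin{equation}\label{eq:overlap}
\sum_{Q\text{ good}}\omega_Q^*1_{Y_Q}\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q^{(j)}$ be $Q$ with the stopping cubes of level greater than $j$ removed. On this set $\theta_i\le(2/3)^{k-i}$ for $j<i\le k$, so $\pi_{j,k}\ge c(p)$. By \eqref{eq:id},
\[
\int_{Q^{(j)}}\theta_j^{p-1}\le C2^{-p(k-j)}\theta_Q^{p-1}|Q| .
\]
Thus level $j$ contributes at most $CA^{1-p}(3/4)^{(p-1)(k-j)}|Q|$ to the sum in \eqref{eq:stop}. By \eqref{eq:bd}, the same integral bounds $|F_Q|$, for every level $j\le k$. This proves \eqref{eq:stop}, and the bound on $|Y_Q|$ follows.

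Given $y$, let $Q\in\cD_k$ be the largest good cube with $y\in Y_Q$, if there is one. Suppose that $y\in5LR$ with $R\in\cD_{k-n}$ and $2^n\ge20L$. Then $R\subset Q$, and $R$ lies in no cube of $\St(Q)$. Hence $\theta_R\le A(2/3)^n\theta_Q$, while $\tilde\theta_R\ge(3/4)^n\theta_Q$. So $\omega_R\le(A(8/9)^n)^{p-1}$. Summing over $n$, and using $\omega_R\le1$ for the remaining levels, gives \eqref{eq:overlap}.
\end{proof}

Let $c_Q$ be a median of $u$ on $Q$. The next lemma compares medians without using the values of $u$ on $F$.

\begin{lem}[A Poincar\'e inequality on thin cubes]\label{lem:poin}
If $A$ is large, the following hold.
\begin{itemize}
\item[(a)] Let $Q\in\cD_k$. Let $Q'$ be a cube of $\cD_{k-1}$ inside $Q$, or a cube of $\cD_k$ sharing a face with $Q$. If both are thin, then $|c_Q-c_{Q'}|\lesssim2^k(\fint_QG+\fint_{Q'}G)$.
\item[(b)] For $x\in\Om$, we have $\sum_{k:\,Q_k(x)\text{ thin}}\hat\nu_k|u(x)-c_k(x)|^p\lesssim G(x)^p$.
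\item[(c)] For a.e.\ $x\in\Om$, if $Q_j(x)$ is thin for all $j\le k$, then $|u(x)-c_k(x)|\lesssim2^k\cM G(x)$.
\end{itemize}
If $G$ is defined with $\R^d$ in place of $\Om$, these statements hold on $\R^d$ without any thinness assumption.
\end{lem}

\begin{proof}
(a) The set $Q\cup Q'$ is convex and has diameter at most $\rho_k/4$. Choose $x\in Q'$ and $y\in Q$ uniformly and independently. With probability at least $1/4$ we have $|u(x)-u(y)|\ge|c_Q-c_{Q'}|$.

Suppose that $k$ is long. By \eqref{eq:bd}, the probability that $x\in F$ or $y\in F$ is at most $2A^{1-p}\le1/8$. So $|c_Q-c_{Q'}|\lesssim\fint_{Q'}D_{\rho_k/4}u\le2^k\fint_{Q'}G$.

Suppose that $k$ is short, so that $|Q'|\ge4^{-d}|Q|$. Choose $t$ independently, with law proportional to $t^p1_{\{t\le\rho_k/4\}}\nu(dt)$. By \eqref{eq:short} and H\"older's inequality, every $\phi\ge0$ satisfies
\begin{equation}\label{eq:t}
\mathbb E\Big[\frac{\rho_k}t\phi(t)\Big]\le2^{k+1}\|\phi\|_{L^p(\nu)} .
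\end{equation}
Put $n=\lceil\rho_k/t\rceil$ and $x_i=x+\frac in(y-x)$ for $0\le i\le n$. Then $|x_{i+1}-x_i|\le t/4$. Given $t$, each $x_i$ has density at most $C/|Q|$. Each pair $(x_i,x_{i+1})$ has density at most $Ct^{-d}/|Q|$, because the relevant Jacobian is $n^{-d}$.

Let $R\in\cD_j$ be a stopping cube of $Q$, or of $Q'$ when $Q'\in\cD_k$. If the chain $(x_i)$ meets $R$, then at least $1\vee r_j/t$ of its points lie in $3R$. By \eqref{eq:t}, the probability of meeting $R$ is therefore at most
\[
C\,\mathbb E\Big[\frac{\rho_k}t\Big(1\wedge\frac t{r_j}\Big)\Big]\frac{|R|}{|Q|}
\le C2^k\Phi(r_j)^{1/p}\frac{|R|}{|Q|}\le C2^{k-j}\frac{|R|}{|Q|}.
\]
If $k_0=-\infty$, the set $F_Q$ is null. Otherwise \eqref{eq:t} with $\phi=1$ shows that the chain meets $F_Q$ with probability at most $C2^{k-k_0}|F_Q|/|Q|$. The same applies to $F_{Q'}$ when $Q'\in\cD_k$. By \eqref{eq:stop}, the chain meets $F$ with probability at most $CA^{1-p}\le1/8$. Hence, by \eqref{eq:t} again,
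\[
|c_Q-c_{Q'}|\le8\,\mathbb E\sum_i1_\Om(x_i)1_\Om(x_{i+1})|u(x_i)-u(x_{i+1})|
\lesssim\mathbb E\Big[\frac{\rho_k}t\fint_{Q\cup Q'}D_tu\Big]\lesssim2^k\fint_{Q\cup Q'}G .
\]

(b) At least half of the points $y\in Q_k(x)$ satisfy $|u(x)-u(y)|\ge|u(x)-c_k(x)|$, and at most one eighth lie in $F$. So $|u(x)-c_k(x)|\lesssim D_{\rho_k/4}u(x)$.

(c) Sum (a) over the cubes containing $x$. If $k_0$ is finite, start from (b) at the long level $k_0$. Otherwise use $c_j(x)\to u(x)$ as $j\to-\infty$, which holds at points of approximate continuity.

Thinness was used only to avoid $F$, which proves the last assertion.
\end{proof}

The constant $A$ is now fixed.

\section{Nonlocal Trace Theorem}\label{sec:tr}

\subsection{A Hardy inequality}

On $\Om$ define
\[
V=\kappa+V_1,\qquad V_1(x)=\sup\{\lambda_R\theta_R^p:x\in3LR\}.
\]
This is finite, by \eqref{eq:bd} and \eqref{eq:decay}. Choose measurably a cube $R(x)$ with $x\in3LR(x)$ that attains at least half of the supremum.

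\begin{lem}\label{lem:hardy}
If $u=0$ on $F$, then $\int_\Om V|u|^p\lesssim\cE(u)$.
\end{lem}

\begin{proof}
Clearly $\int_\Om\kappa|u|^p\le\cE(u)$. For $V_1$, Fatou's lemma lets us assume that \eqref{eq:rec} starts at a finite level $n$ and that only levels $k\ge n$ occur. Inequality \eqref{eq:sum} and Lemma \ref{lem:stop} remain valid, with $n$ in place of $k_0$.

In this proof we define $G$ with $\R^d$ in place of $\Om$. Since $u=0$ on $F$, we still have $\|G\|_p^p\lesssim\cE(u)$. Lemma \ref{lem:poin} now applies to all cubes. It gives $\lambda_R|u(x)-c_R|^p\lesssim\cM G(x)^p$ for $x\in3LR$.

Put $\alpha_R=|\{x:R(x)=R\}|/|R|$. These sets are disjoint, so
\begin{equation}\label{eq:alpha}
\sum_{R\subset Q}\alpha_R|R|\le|3LQ|\quad\text{for every }Q .
\end{equation}
Let $\mu_k=(\kappa\wedge\lambda_n)\pi_{n,k}^{p-1}$, so that $\langle\mu_k\rangle_k=\lambda_k\theta_k^{p-1}$. Then
\[
\int_\Om V_1|u|^p\lesssim\cE(u)+\sum_k\int\alpha_k\theta_k\mu_k|c_k|^p,\qquad
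|c_k|\lesssim|u|+2^n\cM G+\sum_{i=n}^k2^i\langle G\rangle_i .
\]
By \eqref{eq:sum}, $\sum_k\alpha_k\theta_k\mu_k\lesssim\kappa\wedge\lambda_n$. So the terms $|u|$ and $2^n\cM G$ contribute at most $C\cE(u)$.

Let $\varepsilon=(p-1)/2$. H\"older's inequality and \eqref{eq:sum} give
\[
\Big(\sum_{i=n}^k2^i\langle G\rangle_i\Big)^p\lesssim\sum_{i=n}^k\tilde\theta_i^{1-p}\pi_{i,k}^{-\varepsilon}\lambda_i^{-1}\langle G\rangle_i^p .
\]
Since $\mu_k=\mu_i\pi_{i,k}^{2\varepsilon}$, it remains to bound
\[
\sum_Q\omega_Q\,\Xi_Q\,|Q|\Big(\fint_QG\Big)^p,\qquad\text{where }\ \Xi_i=\sum_{k\ge i}\alpha_k\theta_k\pi_{i,k}^\varepsilon\lesssim1 .
\]
By Lemma \ref{lem:stop}, the good cubes contribute at most $C\sum\omega_Q^*\int_{Y_Q}(\cM G)^p\lesssim\cE(u)$.

On bad cubes $\omega_Q\lesssim\theta_Q$. By \eqref{eq:sum}, we have $\sum_{i\le l}\theta_i\Xi_i\lesssim\sum_{k\le l}\alpha_k+\Xi_l$. Integrating over $Q\in\cD_l$ and using \eqref{eq:alpha} gives
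\[
\sum_{R\subset Q}\theta_R\Xi_R|R|\lesssim|Q| .
\]
By the dyadic Carleson embedding theorem, this implies $\sum_Q\theta_Q\Xi_Q|Q|(\fint_QG)^p\lesssim\|G\|_p^p$.
\end{proof}

\subsection{Averaging kernels and an interior measure}

Set $s_R=1$ if $R$ is bad, $s_R=\theta_R/\eta$ if $R$ is good and $\omega_R=1$, and $s_R=0$ otherwise. Then
\begin{equation}\label{eq:s}
s_R\le1\wedge\theta_R/\eta,\qquad s_R>0\ \Longrightarrow\ \omega_R\gtrsim1 .
\end{equation}
Define
\[
U_k=\bigcup_{R\in\cD_k\text{ bad}}LR,\qquad
\tau_k(x)=\max_{R\in\cD_{k+1}}s_R\Big(1-\frac{\dist(x,LR)}{r_{k+1}}\Big)_+ .
\]
Note that $\tau_k=1$ on $U_{k+1}$, and that $U_k=\R^d$ for $k\ge0$. A cube $Q\in\cD_k$ is either contained in $U_k$ or disjoint from it. In the second case we call it \emph{free}; all cubes of $\cD_k$ in $LQ$ are then good.

Let $\sigma_Q$ be normalized Lebesgue measure on $Y_Q$. Let $(\varphi_Q)_{Q\in\cD_k}$ be a nonnegative partition of unity with $\varphi_Q=0$ outside $3Q$ and Lipschitz constants at most $C/r_k$. For $x\in\Om$ define probability measures by downward recursion:
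\begin{equation}\label{eq:S}
S_k(x,\cdot)=\begin{cases}\delta_x,&x\in U_k,\\[2pt]
\tau_k(x)\sum_{Q\in\cD_k}\varphi_Q(x)\sigma_Q+(1-\tau_k(x))S_{k+1}(x,\cdot),&x\notin U_k .\end{cases}
\end{equation}
For $x\notin U_k$, the measure $S_k(x,\cdot)$ is a mixture of averages. Level $l\ge k$ has weight
\[
q_{k,l}(x)=\tau_l(x)\prod_{k\le i<l}(1-\tau_i(x)),
\]
and $q_{k,l}(x)>0$ implies $x\notin U_k\cup\dots\cup U_l$.

If $k_0$ is finite, put $S=S_{k_0}$. If $k_0=-\infty$, compare \eqref{eq:decay} with the bound $\tilde\theta_k\ge(4/3)^k/2$, valid for $k\le0$. It shows that $x\notin U_k$ and $\tau_k(x)=0$ for all sufficiently negative $k$. So $S_k(x,\cdot)$ is eventually independent of $k$, and we call this measure $S(x,\cdot)$.

For a free $Q\in\cD_k$ define
\begin{gather*}
\bar S_Q=\sum_{l\ge k}\Big(\sup_Qq_{k,l}\Big)\sum_{Q'\in\cD_l,\ Q'\subset3Q_l}\sigma_{Q'},\qquad
\Sigma_Q=\bar S_{Q_{k+1}}+\sum_{Q'\in\cD_k,\ Q'\subset LQ}\sigma_{Q'},\\
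t_Q=\max\{s_R:R\in\cD_{k+1},\ Q\subset3LR\}.
\end{gather*}
For a cube that is not free, put $\bar S_Q=0$. If $Q$ is free, then $S_k(x,\cdot)\le\bar S_Q$ for all $x\in Q\cap\Om$. By \eqref{eq:s} and \eqref{eq:overlap},
\begin{equation}\label{eq:sparse}
\sum_{Q\text{ free},\ t_Q>0}1_{Y_Q}\lesssim1 .
\end{equation}

Given $u$ with $\cE(u)<\infty$, put $h_Q=\|\cM G\|_{L^p(\sigma_Q)}$ for good $Q$. Let $H_R$ be the largest $h_Q$ over the good cubes $Q\subset5LR$ of the same level as $R$, or $0$ if there is none. By Lemmas \ref{lem:G} and \ref{lem:stop},
\begin{equation}\label{eq:H}
\sum_R\omega_R|R|H_R^p\lesssim\sum_{Q\text{ good}}\omega_Q^*|Q|h_Q^p\lesssim\cE(u).
\end{equation}
For good $Q\in\cD_k$, the definition of $\cM$ and Lemma \ref{lem:poin}(c) give
\begin{equation}\label{eq:h}
\fint_QG\le h_Q,\qquad\|u-c_Q\|_{L^p(\sigma_Q)}\lesssim2^kh_Q .
\end{equation}
Finally, put $\Delta_j=\sum_{i\ge j}\pi_{j,i}^22^iH_i$. This function is constant on the cubes of $\cD_j$.

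\begin{lem}\label{lem:chain}
Each $\bar S_Q$ has mass at most $C$. If $Q,R\in\cD_k$ and $Q\subset3LR$, then
\begin{equation}\label{eq:chain}
\int|u-c_Q|^p\,d\bar S_Q\lesssim\Delta_R^p .
\end{equation}
Moreover,
\begin{equation}\label{eq:Delta}
\sum_j\int\lambda_j\theta_j^p\Delta_j^p+\sup_j\int\lambda_j\theta_j^{p-1}\Delta_j^p\lesssim\cE(u).
\end{equation}
\end{lem}

\begin{proof}
Let $Q\in\cD_k$ be free. The oscillation of $\tau_l$ on $Q$ is at most $\sqrt d\,2^{k-l}$. Telescoping gives, for $i\ge k$,
\[
\sum_{l\ge i}\sup_Qq_{k,l}\lesssim\prod_{k\le l<i}\big(1-\inf_Q\tau_l\big).
\]
The case $i=k$ bounds the mass.

For $l\ge k+1$ we have $3LR\subset LR_{l+1}$, so $\inf_Q\tau_l\ge s_{R_{l+1}}$. Thus the product vanishes if one of $R_{k+2},\dots,R_i$ is bad. Otherwise, \eqref{eq:record} and $1/\eta\ge8p$ bound it by $C\exp(-2p\sum_{k\le l<i}\theta_{R_l})$. In both cases, with $\pi_{k,i}$ evaluated on $R$,
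\begin{equation}\label{eq:tail}
\sum_{l\ge i}\sup_Qq_{k,l}\lesssim\pi_{k,i}^{2p}.
\end{equation}

Suppose that $\sup_Qq_{k,l}>0$. Then $Q_k,\dots,Q_l$ are free. Join $Q$ to a cube $Q'\subset3Q_l$ of level $l$ by going up through these ancestors and then across faces within $3Q_l$. Every cube used at level $i$ is good and lies in $5LR_i$. By Lemma \ref{lem:poin}(a) and \eqref{eq:h},
\[
\|u-c_Q\|_{L^p(\sigma_{Q'})}\lesssim\sum_{i=k}^l2^iH_{R_i}.
\]
Minkowski's inequality and \eqref{eq:tail} now give \eqref{eq:chain}.

By H\"older's inequality and \eqref{eq:sum},
\[
\Delta_j^p\lesssim\sum_{i\ge j}\tilde\theta_i^{1-p}\pi_{j,i}^p\lambda_i^{-1}H_i^p .
\]
By \eqref{eq:id}, we have $\langle\lambda_j\theta_j^{p-1}\pi_{j,i}^p\rangle_i\le\lambda_i\theta_i^{p-1}$. For every level $n\le i$, \eqref{eq:id} and \eqref{eq:sum} also give
\[
\sum_{j=n}^i\big\langle\lambda_j\theta_j^p\pi_{j,i}^p\big\rangle_i
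=\Big\langle\lambda_n(\theta_n\pi_{n,i})^{p-1}\sum_{j=n}^i\theta_j\pi_{j,i}\Big\rangle_i\lesssim\lambda_i\theta_i^{p-1}.
\]
So both terms in \eqref{eq:Delta} are at most $C\sum_i\int\omega_iH_i^p$, and \eqref{eq:H} applies.
\end{proof}

A pair $(x,y)\in\Om\times\Om$ has \emph{class} $k$ if $\rho_{k-1}<|x-y|\le\rho_k$. It is \emph{rough} if, in addition, $x\in U_k$ or $y\in U_k$. Put $X_k=(\Om\cap\bigcup_{j<k}U_j)\setminus U_k$. Define a measure $J=J_0+J_1+J_2+J_3$ on $\Om\times\Om$ by
\begin{align*}
J_0&=1_{\{(x,y)\text{ rough}\}}\gamma(x-y)\,dx\,dy,&
J_1&=V(x)\,dx\,S(x,dy),\\
J_2&=\sum_k\nu_k1_{X_k}(x)\,dx\,S_k(x,dy),&
J_3&=\sum_{Q\text{ free}}\lambda_Q|Q|\,t_Q^p\,\sigma_Q(dx)\Sigma_Q(dy).
\end{align*}
Write $J[f]=\iint|f(x)-f(y)|^p\,dJ$, and likewise $J_i[f]$. Both marginals of $J$ are absolutely continuous. Let $W$ be the sum of their densities, so that $W\ge V\ge\kappa$.

\begin{pro}\label{pro:J}
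For every $u$, we have $J[u]\lesssim\cE(u)$. If $u=0$ on $F$, then $\int_\Om W|u|^p\lesssim\cE(u)$.
\end{pro}

\begin{proof}
We first show that the first marginal of $J$ is at most $CV\,dx$. Both ends of a rough pair of class $k$ lie in $3LR$ for some bad $R\in\cD_k$. So $\lambda_k\lesssim V$ at both ends, and the same bound holds on $X_k$. Since $\nu_k\lesssim\lambda_k$, summing a geometric series settles $J_0$ and $J_2$. For $J_3$, use $\lambda_Qt_Q^p\lesssim V$ on $Y_Q$ together with \eqref{eq:sparse}.

By Lemma \ref{lem:hardy} and the inequality $|u(y)|\le|u(x)|+|u(x)-u(y)|$, the second assertion therefore follows from the first. Since $J_0[u]\le\cE(u)$, three terms remain.

\emph{The term $J_1$.} Put $\Psi=(\cM G)^p+\sum_{Q\text{ good}}\omega_Q^*h_Q^p1_{3Q}$. By \eqref{eq:H}, $\int\Psi\lesssim\cE(u)$. We claim that for a.e.\ $x\in\Om$, whenever $R\in\cD_j$ and $x\in3LR$,
\begin{equation}\label{eq:J1}
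\int|u(x)-u(y)|^pS(x,dy)\lesssim\lambda_j^{-1}\Psi(x)+\Delta_R^p .
\end{equation}
We may assume $S(x,\cdot)\ne\delta_x$. If $\sigma_Q$, with $Q\in\cD_l$, occurs in $S(x,\cdot)$, then $x\in3Q$ and $x\notin U_i$ for all $i\le l$. Also $\tau_l(x)>0$, so $\omega_Q^*\gtrsim1$ by \eqref{eq:s}. Lemma \ref{lem:poin} and \eqref{eq:h} give $\int|u(x)-u|^pd\sigma_Q\lesssim\lambda_l^{-1}\Psi(x)$. This handles the levels $l<j$.

If any level $l\ge j$ occurs, then $x\notin U_i$ for all $i\le j$. These levels together contribute a measure at most $\bar S_{Q_j(x)}$. So Lemma \ref{lem:poin}(c) and \eqref{eq:chain} complete the proof of \eqref{eq:J1}.

Apply \eqref{eq:J1} with $R=R(x)$. The part $V_1$ of $V$ then contributes at most
\[
C\int\Psi+C\sum_R\lambda_R\theta_R^p|R|\Delta_R^p .
\]
For the part $\kappa$, take a compact $X\subset\Om$, the level $j$ from \eqref{eq:kap}, and $R=Q_j(x)$. The contribution of $X$ is at most $C\int\Psi+C\int\lambda_j\theta_j^{p-1}\Delta_j^p$. By \eqref{eq:Delta} and exhaustion of $\Om$, we get $J_1[u]\lesssim\cE(u)$.

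\emph{The term $J_2$.} By Lemma \ref{lem:poin}(b), we may replace $u(x)$ by $c_k(x)$ in the $k$-th summand. For $x\in X_k$, let $j<k$ be the largest level with $x\in U_j$. Choose a bad $R\in\cD_j$ with $x\in LR$. For $j<i\le k$ we have $x\in LR_i\setminus U_i$, so $R_i$ is good. Hence $\pi_{j,k}\gtrsim(1+\eta)^{j-k}$ on $R$. Since $\Delta_{R_k}\le\pi_{j,k}^{-2}\Delta_R$, estimate \eqref{eq:chain} yields
\[
\nu_k\int|u(y)-c_k(x)|^pS_k(x,dy)\lesssim\lambda_R\Big(\frac{(1+\eta)^2}2\Big)^{p(k-j)}\Delta_R^p .
\]
Sum over $k>j$, integrate over $LR$, and sum over bad $R$. The result is at most $C\sum_R\lambda_R\theta_R^p|R|\Delta_R^p\lesssim\cE(u)$.

\emph{The term $J_3$.} Let $Q\in\cD_k$ be free with $t_Q=s_R>0$, where $R\in\cD_{k+1}$ and $Q\subset3LR$. Then $Q_{k+1}\subset3LR$. If $Q_{k+1}$ is free, then $2^{k+1}h_{Q_{k+1}}\le\Delta_R$. By Lemma \ref{lem:poin}(a), \eqref{eq:h} and \eqref{eq:chain},
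\[
\iint|u(x)-u(y)|^p\,\sigma_Q(dx)\Sigma_Q(dy)\lesssim\lambda_k^{-1}\sum_{Q'\in\cD_k,\ Q'\subset LQ}h_{Q'}^p+\Delta_R^p .
\]
Each $Q'$ here lies in $5LR$, so $\omega_{Q'}^*\gtrsim1$. The cubes $Q$ assigned to a given $R$ satisfy $\sum\lambda_Q|Q|t_Q^p\lesssim\lambda_R|R|\theta_R^p$. We conclude by \eqref{eq:H} and \eqref{eq:Delta}.
\end{proof}

\subsection{The trace norm}

Add a point $\dagger$ to $F$, write $F^*=F\cup\{\dagger\}$, and give every function the value $0$ at $\dagger$. The measure
\[
N(x,dz)=1_F(z)\gamma(x-z)\,dz+\delta_\dagger(dz)
\]
has mass $\kappa(x)$, and
\begin{equation}\label{eq:split}
\cE(u)=\iint_{\Om\times\Om}\gamma(x-y)|u(x)-u(y)|^pdy\,dx+\int_\Om\int_{F^*}|u(x)-u(z)|^pN(x,dz)\,dx .
\end{equation}
The following lemma converts a Hardy inequality for zero exterior data into one for arbitrary exterior data. It is proved in Appendix \ref{app}.

\begin{lem}\label{lem:lift}
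Let $W\ge1$ satisfy $\int_\Om W|u|^p\lesssim\cE(u)$ whenever $u=0$ on $F$. Then there is a Markov kernel $P$ from $\Om$ to $F^*$ such that, for every $u$,
\[
\int_\Om W(x)\int_{F^*}|u(x)-u(z)|^pP(x,dz)\,dx\lesssim\cE(u).
\]
On $F$, the measures $P(x,\cdot)$ are absolutely continuous and are carried by $\{z:\int_\Om\gamma(y-z)dy>0\}$.
\end{lem}

Take $P$ for the weight $W$ of Proposition \ref{pro:J}. Define a measure on $F^*\times F^*$ by
\begin{equation}\label{eq:K}
\mathcal K(dz,dz')=\iint_{\Om\times\Om}P(x,dz)P(y,dz')\,J(dx,dy)+\int_\Om P(x,dz)N(x,dz')\,dx .
\end{equation}
Let $K$ be its density on $F\times F$. Let $w$ be the sum of its densities on $F\times\{\dagger\}$ and $\{\dagger\}\times F$. Then $\|g\|_\cT^p=\iint|g(z)-g(z')|^pd\mathcal K$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
In the first term of \eqref{eq:K}, use
\[
|u(z)-u(z')|\le|u(z)-u(x)|+|u(x)-u(y)|+|u(y)-u(z')| .
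\]
In the second term, use the same inequality with $y=x$. Since $\kappa\le W$, this gives
\[
\|u|_F\|_\cT^p\lesssim\int_\Om W(x)\int|u(x)-u(z)|^pP(x,dz)\,dx+J[u]+\cE(u).
\]
Lemma \ref{lem:lift} and Proposition \ref{pro:J} bound the right side by $C\cE(u)$.
\end{proof}

\section{Nonlocal Inverse Trace Theorem}\label{sec:inv}

Write $Sf(x)=\int f(y)S(x,dy)$, and similarly $S_kf$ and $Pg$. The extension operator is
\begin{equation}\label{eq:ext}
Eg=S(Pg)\ \text{ in }\Om,\qquad Eg=g\ \text{ on }F .
\end{equation}
Its boundedness rests on a smoothing estimate for $S$.

\begin{pro}\label{pro:S}
For $f\in L^p(\Om)$,
\[
\iint_{\Om\times\Om}\gamma(x-y)|Sf(x)-Sf(y)|^pdy\,dx+\int_\Om V|Sf-f|^p\lesssim J[f].
\]
\end{pro}

\begin{proof}
By Jensen's inequality, $\int V|Sf-f|^p\le J_1[f]$. The measure $J_0$ is symmetric, with marginals at most $CV\,dx$. So the rough pairs contribute at most $C(J_0[f]+J_1[f])$. It remains to treat the pairs that are not rough.

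\emph{Step 1: a majorant.} Put $f_Q=\int f\,d\sigma_Q$. For free $Q$ let $e_Q=t_Q\int|f-f_Q|\,d\Sigma_Q$, and let $e_Q=0$ otherwise. Set $\Gamma=\sum_k2^{-k}e_k$. If $\phi\ge0$ and $\|\phi\|_{p'}=1$, then
\[
\int\Gamma\phi\le\Big(\sum_Q\lambda_Q|Q|e_Q^p\Big)^{1/p}\Big(\sum_{e_Q>0}|Q|\Big(\fint_Q\phi\Big)^{p'}\Big)^{1/p'}.
\]
The first sum is at most $CJ_3[f]$, since $\Sigma_Q$ has bounded mass. By \eqref{eq:sparse}, the second is at most $C\sum_{e_Q>0}\int_{Y_Q}(\cM\phi)^{p'}\lesssim1$. Hence
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_p^p\lesssim J_3[f].
\end{equation}

\emph{Step 2: coarse levels.} Let $x,y\in\Om\setminus U_k$ and $|x-y|\le\rho_k$. We claim that
\begin{equation}\label{eq:lip}
|S_kf(x)-S_kf(y)|\lesssim\sum_{j\ge k}\frac{|x-y|}{\rho_j}\big(e_j(x)+e_j(y)\big).
\end{equation}
By symmetry, assume $\tau_k(x)\ge\tau_k(y)$. Let $Q=Q_k(y)$ and $I_k=\sum_{Q'\in\cD_k}\varphi_{Q'}f_{Q'}$. By \eqref{eq:S},
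\begin{align*}
S_kf(x)-S_kf(y)={}&\tau_k(x)\big(I_k(x)-I_k(y)\big)+\big(\tau_k(x)-\tau_k(y)\big)\big(I_k(y)-S_{k+1}f(y)\big)\\
&+\big(1-\tau_k(x)\big)\big(S_{k+1}f(x)-S_{k+1}f(y)\big).
\end{align*}
If $\tau_k(x)>0$ and $R$ attains the maximum defining it, then $Q\subset3LR$, because $\rho_k\le16\sqrt d\,r_k$. Therefore
\[
\tau_k(x)\le t_Q,\qquad\tau_k(x)-\tau_k(y)\le t_Q|x-y|/r_k .
\]
All cubes occurring in $I_k(x)$ or $I_k(y)$ lie in $LQ$. Subtracting $f_Q$ from each $f_{Q'}$ bounds the first term by $Ce_Q|x-y|/r_k$.

The second term vanishes unless $\tau_k(y)<1$. In that case $Q_{k+1}$ is free and $S_{k+1}(y,\cdot)\le\bar S_{Q_{k+1}}$, so the same bound holds. The third term vanishes unless $x,y\notin U_{k+1}$, and its coefficient is at most $1$. Iteration proves \eqref{eq:lip}.

Apply \eqref{eq:lip} with $k$ equal to the class of $(x,y)$. By Minkowski's inequality,
\[
\Big(\int\gamma(h)\Big(\sum_j(1\wedge|h|/\rho_j)\,e_j(x)\Big)^pdh\Big)^{1/p}\le\sum_j\Phi(\rho_j)^{1/p}e_j(x)=\Gamma(x).
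\]
So the pairs that are not rough contribute at most
\begin{equation}\label{eq:rest}
C\|\Gamma\|_p^p+C\sum_k\nu_k\int_{\Om\setminus U_k}|Sf-S_kf|^p .
\end{equation}

\emph{Step 3: fine levels.} If $x\notin U_k\cup X_k$, then $x\notin U_j$ for all $j\le k$. For $j<k$ we then have $|S_jf-S_{j+1}f|=\tau_j|I_j-S_{j+1}f|\le e_j$ at $x$. Moreover,
\[
\sum_k\nu_k\Big(\sum_{j<k}e_j\Big)^p\lesssim\Big(\sum_k2^{-k}\sum_{j<k}e_j\Big)^p=\Gamma^p .
\]
On $X_k$ we use $|Sf-S_kf|\le|Sf-f|+|f-S_kf|$ and $\sum_k\nu_k1_{X_k}\lesssim V$. Thus \eqref{eq:rest} is at most $C(\|\Gamma\|_p^p+J_1[f]+J_2[f])$, and \eqref{eq:Gamma} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $g\in\cT$. Since $N(x,\{\dagger\})=1$, \eqref{eq:K} gives $\int_\Om P(|g|^p)\le\|g\|_\cT^p$. So $f=Pg$ is well defined and lies in $L^p(\Om)$. By \eqref{eq:split}, Proposition \ref{pro:S} and Jensen's inequality,
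\[
\cE(Eg)\lesssim J[f]+\int_\Om\int|f(x)-g(z')|^pN(x,dz')\,dx\le\|g\|_\cT^p .
\]
The operator \eqref{eq:ext} is linear and positivity preserving. The last assertion of the theorem follows from the support property in Lemma \ref{lem:lift}.
\end{proof}

\section{Lipschitz Domains and Nonradial Kernels}\label{sec:lip}

\subsection{A closed formula on Lipschitz domains}

Constants in this subsection depend only on $\Om$ and $p$. We use three results of \cite{DTWY}, numbered as in the arXiv version.
\begin{itemize}
\item Theorem 1.3, recalled in the introduction, in the case $\beta=0$.
\item Lemma 2.3: for convex $U$ and $0<\alpha\le1$,
\begin{equation}\label{eq:horizon}
c(d,p)\,|v|_{\cS_\delta^\beta(U)}\le|v|_{\cS_{\alpha\delta}^\beta(U)}\le C(d,p,\alpha)\,|v|_{\cS_\delta^\beta(U)} .
\end{equation}
\item Lemmas 5.1 and 5.2: in a boundary chart, $\Om_\delta$ lies between two uniformly Lipschitz graphs whose vertical distance is between $\delta$ and $C\delta$.
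\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For small $\delta$, cover $\hat\Om$ by interior cubes and by intersections of $\hat\Om$ with coordinate boxes centered on $\partial\Om$, all of size comparable to $\delta$. Flatten the two graphs by a map that is piecewise affine on vertical lines. We obtain patches $D_i\subset\hat\Om$ of bounded overlap with these properties:
\begin{itemize}
\item each $D_i$ is a uniformly bi-Lipschitz image of $(-\delta,\delta)^d$;
\item either $D_i\subset\Om$, or $D_i\cap\Om_\delta$ is the image of a half of that cube;
\item for every $x\in\hat\Om$, some $D_i$ contains $B(x,2\delta)\cap\hat\Om$.
\end{itemize}
By \eqref{eq:horizon}, these maps preserve the $\cS_\delta^\beta$ seminorms of the cube and the half cube, up to constants.

Write $v_D=\fint_Dv$. On $U=(-\delta,\delta)^d$, the left inequality in \eqref{eq:horizon} gives $\|v-v_U\|_{L^p(U)}\lesssim\delta|v|_{\cS_t^0(U)}$ for all $t\le\delta$. The kernel $\gamma_\delta^\beta$ is an average of the kernels $\gamma_t^0$, $t\le\delta$, because it is nonincreasing and all of them have $p$-th moment $1$. Hence, uniformly in $\beta$,
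\begin{equation}\label{eq:patch}
\|v-v_{D_i}\|_{L^p(D_i)}\lesssim\delta|v|_{\cS_\delta^\beta(D_i)} .
\end{equation}
Summing $p$-th powers gives $|u|_{\cS_\delta^0(\hat\Om)}\lesssim|u|_{\cS_\delta^\beta(\hat\Om)}$. The trace theorem for $\beta=0$ then yields $\|u|_{\Om_\delta}\|_*\lesssim\|u\|_{\cS_\delta^\beta(\hat\Om)}$.

Conversely, let $\|g\|_*<\infty$. Let $v$ be an extension of $g$ with $\|v\|_{\cS_\delta^0(\hat\Om)}\lesssim\|g\|_{\cT_\delta^0(\Om_\delta)}$. On an interior patch put $u_i=v_{D_i}$. On a boundary patch let $u_i$ be the even reflection of $g$ in the flattened coordinates. Reflection preserves constants and is bounded in $L^p$. It is also bounded for the seminorm, since the kernel is nonincreasing. With \eqref{eq:patch} for $\beta=0$, this gives
\[
|u_i|_{\cS_\delta^\beta(D_i)}\lesssim|g|_{\cS_\delta^\beta(D_i\cap\Om_\delta)},\qquad
\|u_i-v\|_{L^p(D_i)}\lesssim\delta|v|_{\cS_\delta^0(D_i)} .
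\]
Normalize the functions $((\dist(\cdot,\hat\Om\setminus D_i)\wedge2\delta)-\delta)_+$ to a partition of unity $(\zeta_i)$ on $\hat\Om$. Its Lipschitz constants are at most $C/\delta$. The function $u=\sum\zeta_iu_i$ equals $g$ on $\Om_\delta$. For $|x-y|<\delta$,
\[
u(x)-u(y)=\sum_i\zeta_i(y)\big(u_i(x)-u_i(y)\big)+\sum_i\big(\zeta_i(x)-\zeta_i(y)\big)\big(u_i(x)-v(x)\big),
\]
where only patches containing both points contribute. Therefore
\[
\|u\|^p_{\cS_\delta^\beta(\hat\Om)}\lesssim\|v\|^p_{L^p(\hat\Om)}+\sum_i\Big(|u_i|^p_{\cS_\delta^\beta(D_i)}+\delta^{-p}\|u_i-v\|^p_{L^p(D_i)}\Big)\lesssim\|g\|_*^p .
\]
So $\|\cdot\|_*$ is equivalent to the quotient norm, and hence to the norm in Corollary \ref{cor}.
\end{proof}

\subsection{Failure without radial symmetry}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Suppose that, for some $C$, every such kernel admits a norm satisfying \eqref{eq:equiv}. Constants below depend only on $C$ and $p$. By taking real and imaginary parts, we may use complex functions. Let $T(g)$ be the infimum in \eqref{eq:equiv}, and let $g_n(x)=e^{2\pi\mathrm inx_1}$ for $n\in\mathbb Z$.

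\emph{Step 1: the kernel.} Fix $R=2^m$ and $N=R^2$. Let $M$ be a multiple of $2R$, and put $h_0=2$ and $h_j=M^{-j}/(2R)$ for $1\le j\le N$. With an even mollifier $\varphi_\varepsilon$, let
\[
\gamma(h)=a\sum_{j=0}^N\big(\varphi_\varepsilon(h-h_j\mathbf e_1)+\varphi_\varepsilon(h+h_j\mathbf e_1)\big).
\]
For $\xi\in\{-R,\dots,R\}^N$ put $n(\xi)=\sum_j\xi_jM^j$ and $D(\xi)=R^{-p}\sum_j|\xi_j|^p$. We choose $M$ large, then $\varepsilon$ small, then $a$ large. We claim that
\begin{equation}\label{eq:char}
T(g_0)\le1,\qquad T(g_n)\lesssim a\quad(n\in\mathbb Z),\qquad
T(g_{n(\xi)})\approx a\,(1\wedge D(\xi))\quad(\xi\ne0).
\end{equation}
The first two bounds follow by taking $u=1$ and $u=0$ in $\Om$.

For $j\ge1$ we have $e^{2\pi\mathrm in(\xi)h_j}\to e^{\pi\mathrm i\xi_j/R}$ as $M\to\infty$. So $u=g_{n(\xi)}$ has energy at most $C'aD(\xi)$.

For the lower bound let $n=n(\xi)$ and let $u$ extend $g_n$. Projecting onto the unit disc, we may assume $|u|\le1$. Put $\hat u=\int_\Om u\bar g_n$. The term $j=0$ contributes at least $a(|\hat u-1|^p-o(1))$ to $\cE(u)$. For the terms $j\ge1$, use
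\[
\int_\Om\big(u(x+h)-u(x)\big)\bar g_n(x)\,dx=(g_n(h)-1)\hat u+O(|h|).
\]
By Jensen's inequality, $\cE(u)/a\gtrsim|\hat u-1|^p+|\hat u|^pD(\xi)-o(1)$, where $o(1)\to0$ uniformly in $u$ and $\xi$. Since $D(\xi)\ge R^{-p}$, this proves \eqref{eq:char}.

\emph{Step 2: a measure on the circle.} Let $\sigma$ be the image of $a^{-1}K\,dz\,dz'$ under $(z,z')\mapsto z_1-z_1'\bmod1$, with the point $0$ removed. The first bound in \eqref{eq:char} gives $\int w\lesssim1$. The second gives $\int|e^{2\pi\mathrm ins}-1|^p\sigma(ds)\lesssim1$ for all $n$. Averaging over $n$ and using Fatou's lemma, we see that $\sigma$ has mass $\lesssim1$.

Let $\phi_j(s)\in(-\pi,\pi]$ be congruent to $2\pi M^js$ modulo $2\pi$, and put
\[
\psi_q(\xi)=\int|e^{\mathrm i\xi\cdot\phi}-1|^q\,d\sigma .
\]
For large $a$, \eqref{eq:char} gives $\psi_p\approx1\wedge D$. The integrands and the mass of $\sigma$ are bounded, so H\"older's inequality implies
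\begin{equation}\label{eq:psi2}
\psi_2(\xi)\gtrsim1\qquad\text{whenever }D(\xi)\ge1 .
\end{equation}

\emph{Step 3: the case $p>2$.} Let the $\xi_j$ be independent, with values $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Then $\mathbb E\cos(\xi\cdot\phi)=\prod_j\cos^2(\phi_j/2)\le e^{-|\phi|^2/4}$. By \eqref{eq:psi2}, the relation $N=R^2$ and H\"older's inequality,
\[
1\lesssim\frac1N\sum_j\psi_2(R\mathbf e_j)\lesssim\int(1\wedge|\phi|^2)\,d\sigma\lesssim\mathbb E\,\psi_2(\xi)\lesssim\mathbb E\,\psi_p(\xi)^{2/p}\lesssim R^{2(2-p)/p}.
\]
This is false for large $R$.

\emph{Step 4: the case $p<2$.} For $t\in\{1,2,4,\dots,R\}$, choose $\lceil(R/t)^p\rceil\le N$ coordinates uniformly at random. Let $\xi$ equal $\pm t$ there, with independent signs, and $0$ elsewhere. Then $D(\xi)\ge1$. By \eqref{eq:psi2} and the inequality $1-\prod\cos(t\phi_j)\le\sum(1-\cos(t\phi_j))$,
\[
1\lesssim\mathbb E\,\psi_2(\xi)\lesssim\frac{R^p}N\sum_j\int t^{-p}(1\wedge t^2\phi_j^2)\,d\sigma .
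\]
Since $p<2$, the sum of $t^{-p}(1\wedge t^2\phi_j^2)$ over dyadic $t$ is $\lesssim|\phi_j|^p$. Summing over the $m+1$ values of $t$ gives
\[
m+1\lesssim\frac{R^p}N\sum_j\psi_p(\mathbf e_j)\lesssim1 ,
\]
which is false for large $m$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

For admissible kernels and $1<p<\infty$, the nonlocal trace norm on every open set is equivalent to a Gagliardo double integral. A positive linear extension attains it up to a factor $C(d,p)$. In particular, the estimates are uniform under a vanishing or growing horizon, a change of singularity, and any degeneration of the domain. For $p\ne2$, Theorem \ref{thm:neg} shows that no such uniform result holds for the energy \eqref{eq:E} over all even kernels.

The kernel $K$ is not given in closed form on a general set. The measure $J$ is explicit in terms of the recursion \eqref{eq:rec}. The exit law $P$, however, comes from a scalar nonlinear equation and, for nonintegrable $\gamma$, from a compactness argument. Closed formulas like that of Theorem \ref{thm:lip} for particular rough domains would be useful. The endpoint $p=1$ and the vector-valued energies of peridynamics are not treated here.

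\appendix
\section{Proof of Lemma \ref{lem:lift}}\label{app}

A \emph{bond kernel} is a kernel $b(x,dy)$ from $\Om$ to $\R^d\cup\{\dagger\}$ with $b(x,\{\dagger\})=1$, which has a density on $\R^d$ that is symmetric on $\Om\times\Om$. Put
\[
\cE_b(u)=\int_\Om\int|u(x)-u(y)|^pb(x,dy)\,dx .
\]
A \emph{path} is a finite sequence $x_0,\dots,x_{n-1}\in\Om$, $x_n\in F^*$, together with numbers $\ell_1,\dots,\ell_n>0$ of sum $1$. By H\"older's inequality,
\begin{equation}\label{eq:path}
|u(x_0)-u(x_n)|^p\le\sum_i\ell_i^{1-p}|u(x_{i-1})-u(x_i)|^p .
\end{equation}
The \emph{load} of a measure $\Pi$ on paths is the measure $\int\sum_i\ell_i^{1-p}\delta_{(x_{i-1},x_i)}\,d\Pi$ on pairs.

\medskip\noindent\emph{Step 1: bounded total rate.}
Suppose that $b(x,\cdot)$ has mass at most $B<\infty$ for all $x$. Suppose also that $W\ge0$ satisfies $\int W|u|^p\le C_0\cE_b(u)$ whenever $u=0$ on $F^*$. We construct $\Pi$ with initial distribution $W\,dx$ and load at most $4C_0\,b(x,dy)dx$.

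The hypothesis forces $W$ to be bounded. For $h\in L^p(\Om)$, extended by $0$ to $F^*$, let
\[
\cL h(x)=\int|h(x)-h(y)|^{p-2}(h(x)-h(y))\,b(x,dy).
\]
This is the derivative of the strictly convex, coercive functional $\frac1p\int h\,\cL h$. So $\cL:L^p\to L^{p'}$ is a continuous bijection. Testing with $(h-h')_+$ shows that $\cL h\le\cL h'$ implies $h\le h'$.

Put $W'=W/(4C_0)$, so that $\int W'|h|^p\le\frac12\int h\,\cL h$. Starting from $h_0=0$, solve
\[
\cL h_{j+1}=W'h_j^{p-1}+e^{-|x|}.
\]
The sequence increases. Testing with $h_{j+1}$ shows that it is bounded in $L^p$. Its limit satisfies $\cL h=W'h^{p-1}+e^{-|x|}$. We have $h>0$ a.e., because $\cL h\le0$ where $h=0$.

Define
\[
\mathrm{Out}(x)=\int(h(x)-h(y))_+^{p-1}b(x,dy),\qquad
\mathrm{In}(x)=\int(h(y)-h(x))_+^{p-1}b(x,dy).
\]
Then $\mathrm{Out}\ge\mathrm{In}+W'h^{p-1}$. Run the Markov chain with transition kernel
\[
\mathsf T(x,dy)=\frac{(h(x)-h(y))_+^{p-1}\,b(x,dy)}{\mathrm{Out}(x)}
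\]
until it reaches $F^*$. At each step it stops with probability at least $1/B$, so its paths are finite. Give them the weights $\ell_i=(h(x_{i-1})-h(x_i))/h(x_0)$. Let $\Pi$ be the resulting measure when the initial distribution is $W\,dx$.

By symmetry of $b$, the kernel $\mathsf T$ maps $\mathrm{Out}\,dx$ to a measure whose restriction to $\Om$ is $\mathrm{In}\,dx$. By induction on the number of steps, the chain started from $W'h^{p-1}dx$ therefore has occupation measure at most $\mathrm{Out}\,dx$ in $\Om$. Since $\ell_i^{1-p}=h(x_0)^{p-1}(h(x_{i-1})-h(x_i))^{1-p}$, the load of $\Pi$ is at most
\[
4C_0\,(h(x)-h(y))^{1-p}\,\mathsf T(x,dy)\,\mathrm{Out}(x)\,dx\le4C_0\,b(x,dy)\,dx .
\]

If $\gamma$ is integrable, take $b(x,dy)=\gamma(x-y)dy+\delta_\dagger$, and let $P(x,\cdot)$ be the exit law of the chain started at $x$. The lemma then follows from \eqref{eq:path}. From now on we assume $\Lambda=\infty$.

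\medskip\noindent\emph{Step 2: small cells.}
Testing the hypothesis with $C_c^\infty(\Om)$ shows that $W<\infty$ a.e. Up to a null set, partition $\Om$ into sets $O_j$, $j\ge1$, that have compact closure in $\Om$ and on which $W_j/2\le W\le W_j$ for constants $W_j$. Choose $0<\varrho_j<\dist(O_j,F)$ with $\nu((\varrho_j,\infty))\ge2^jW_j$. Cut $O_j$ by a grid of cubes of diameter $\varrho_j$, and call the pieces of positive measure \emph{cells}. A cell $Z=O_j\cap Q$ satisfies
\[
\frac1{|Z|}\iint_{Z\times Z}|u(x)-u(y)|^p\le2^p\int_Q\Big|u-\fint_Qu\Big|^p\lesssim\int_Q(D_{\varrho_j}u)^p .
\]
Enumerate all cells as $Z_1,Z_2,\dots$, and let $w_i=W_j$ when $Z_i\subset O_j$. Put
\[
b(x,dy)=\Big(\gamma(x-y)+\sum_i\frac{w_i}{|Z_i|}1_{Z_i}(x)1_{Z_i}(y)\Big)dy+\delta_\dagger(dy).
\]
By Lemma \ref{lem:G}, $W_j\mathsf D(\varrho_j)\le2^{-j}\int\mathsf D\,d\nu\lesssim2^{-j}\cE(u)$. Hence $\cE_b\lesssim\cE$.

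\medskip\noindent\emph{Step 3: finitely many cells.}
Fix $I$, and let $\mathcal Q(u)=\sum_{i\le I}w_i|Z_i|\,|\fint_{Z_i}u|^p$. By hypothesis, $\mathcal Q\le C_1\cE$ on functions vanishing on $F$, with $C_1\lesssim1$. Let $\cE_n$ be the energy \eqref{eq:E} for the integrable kernel $\gamma\wedge n$.

For some $n$, we have $\mathcal Q\le2C_1\cE_n$ on these functions. Otherwise there are $u_n$ with $\mathcal Q(u_n)=1$ and $\cE_n(u_n)\le1/(2C_1)$. A weak limit $u$ in $L^p(\Om)$ of a subsequence has $\mathcal Q(u)=1$. By lower semicontinuity and monotone convergence, $\cE(u)\le1/(2C_1)$, which is a contradiction.

Let $b_I\le b$ consist of $\gamma\wedge n$, the first $I$ cell terms, and $\delta_\dagger$. It has bounded total rate, and $\sum_{i\le I}\int_{Z_i}W|u|^p\lesssim\cE_{b_I}(u)$ when $u=0$ on $F^*$. Step 1 gives path measures $\Pi_{I,i}$, $i\le I$, with initial distributions $W1_{Z_i}dx$. Their loads have the form $c_{I,i}\,b(x,dy)dx$, where $\sum_{i\le I}c_{I,i}\le C_2$ and $C_2\lesssim1$.

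\medskip\noindent\emph{Step 4: all cells at once.}
Fix a probability measure $\mathfrak m$ equivalent to $b(x,dy)dx$. Along a subsequence of $I$, we have $c_{I,i}\rightharpoonup c_i$ weakly in $L^2(\mathfrak m)$ for every $i$. The limits satisfy $\sum_ic_i\le C_2$.

By Mazur's lemma, there is a finite convex combination $\Pi_i$ of the measures $\Pi_{I,i}$, $I\ge i$, whose load density is at most $c_i+2^{-i}$ outside a set $\mathcal B_i$ of arbitrarily small $\mathfrak m$-measure. On $\mathcal B_i$ that density is still at most $C_2$.

The measure $\Pi_i$ is finite, its paths are finite, and each step has a law absolutely continuous with respect to $\mathfrak m$. So there is $\varepsilon_i>0$ such that any set of pairs of $\mathfrak m$-measure less than $\varepsilon_i$ is used by at most half of the mass of $\Pi_i$. We choose the $\Pi_i$ successively so that
\[
\mathfrak m(\mathcal B_i)<2^{-i}\min_{j<i}\varepsilon_j .
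\]
Delete from $\Pi_i$ all paths that use $\bigcup_{j>i}\mathcal B_j$. The remaining measure $\Pi_i'$ keeps at least half of the mass. At almost every pair, at most one index $i$ has both that pair in $\mathcal B_i$ and a nonzero load from $\Pi_i'$. Hence the load density of $\sum_i\Pi_i'$ is at most $2C_2+1$.

For $x\in Z_i$, let $P(x,\cdot)$ be the normalized law of the endpoint under $\Pi_i'$. The initial distribution of $\Pi_i'$ is at most $W1_{Z_i}dx$, so
\[
\int_{Z_i}W(x)\int|u(x)-u(z)|^pP(x,dz)\,dx\lesssim\frac{w_i}{|Z_i|}\iint_{Z_i\times Z_i}|u(x)-u(y)|^p+\int|u(x_0)-u(x_n)|^p\,d\Pi_i' .
\]
By \eqref{eq:path}, the sum over $i$ is at most $C\cE_b(u)\lesssim\cE(u)$. In both constructions, the last step of a path has a law absolutely continuous with respect to the bond kernel. This gives the stated absolute continuity and support of $P$. \qed

\end{document}
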